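\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}

\title{\Large\bf Sharp constants and a threshold in the hypergraph Tur\'an problem\\ of Balogh--Bohman--Bollob\'as--Zhao}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given disjoint sets $S$ and $T$ of sizes $i$ and $r-1$, the $r$-graph $B_i^{(r)}$ consists of all $r$-subsets of $S\cup T$ that include $S$ or include $T$. Write its Tur\'an density as $1-\mu_{r,i}/\binom{r-1}{i-1}$. Li, Ma, Wang, Zhang and Zhu found the order of $\mu_{r,i}$ for fixed $i$ and for fixed $r-i\ge2$, and asked where a factor $\log r$ appears as $i$ grows. We determine the leading constant in all of their cases. In particular, as $r\to\infty$, we have $\mu_{r,3}\to3$, $\mu_{r,i}\to i+1$ for fixed $i\ge4$, and $\mu_{r,r-b}=(2b-1+o(1))\log r$ for fixed $b\ge2$. We also prove that $\Omega(\min\{i,\log r\})\le\mu_{r,i}\le O(i\log i)$ for all $2\le i\le r-2$, which places the transition at $i=(\log r)^{1+o(1)}$.
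\end{abstract}

\section{Introduction}

An \emph{$r$-graph} on a set $V$ is a family $G\subseteq\binom Vr$, and its \emph{density} is $|G|/\binom{|V|}{r}$. The \emph{Tur\'an density} $\pi(H)$ of an $r$-graph $H$ is the limit, as $n\to\infty$, of the largest density of an $n$-vertex $r$-graph with no copy of $H$.

Few Tur\'an densities are known exactly when $r\ge3$, and one line of research estimates them as the uniformity grows. For the complete $r$-graph on $r+1$ vertices, de Caen~\cite{dC} showed that $1-\pi(K_{r+1}^{(r)})\ge1/r$. Frankl and R\"odl~\cite{FR} gave an upper bound of order $(\log r)/r$, Pikhurko~\cite{P} removed the logarithm, and Gao, Kuang, Pikhurko and Wang~\cite{GKPW} obtained $4/(r+2)$.

This paper concerns a sequence of $r$-graphs that starts at $K_{r+1}^{(r)}$. For $2\le i\le r-1$, take disjoint sets $S,T$ with $|S|=i$ and $|T|=r-1$, and let
\[
B_i^{(r)}=\left\{e\in\tbinom{S\cup T}{r}: S\subseteq e\text{ or }T\subseteq e\right\}.
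\]
We write
\[
q_{r,i}=1-\pi(B_i^{(r)}),\qquad C=\binom{r-1}{i-1},\qquad \mu_{r,i}=C\,q_{r,i}.
\]
Since $B_i^{(r)}$ has $C+i\le 2C$ edges, averaging gives $q_{r,i}\ge1/(C+i)$. Thus $\mu_{r,i}$ measures how far the deficit $q_{r,i}$ lies above the counting bound.

Mubayi~\cite[Problem~25]{MPS} asked how $q_{r,i}$ behaves as $r\to\infty$. Balogh, Bohman, Bollob\'as and Zhao~\cite{BBBZ} found it up to a factor $O(\log r)$ when $i$ or $r-i$ is fixed. Li, Ma, Wang, Zhang and Zhu~\cite{LMWZZ} then settled the order of magnitude in these cases, apart from $i=r-1$.

\begin{theorem}[\cite{BBBZ,LMWZZ}]\label{thm:old}
For fixed $a\ge1$ and $b\ge2$, as $r\to\infty$,
\[
\mu_{r,a+1}=\Theta_a(1)\qquad\text{and}\qquad (b-1-o(1))\log r\le\mu_{r,r-b}\le O_b(\log r).
\]
\end{theorem}

Our first two results turn both estimates into asymptotic formulas.

\begin{theorem}\label{thm:left}
Put $c_1=1$, $c_2=3$, and $c_a=a+2$ for $a\ge3$. For every fixed $a\ge1$, as $r\to\infty$,
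\[
q_{r,a+1}=\frac{c_a+o(1)}{\binom{r-1}{a}}.
\]
\end{theorem}

\begin{theorem}\label{thm:right}
For every fixed $b\ge2$, as $r\to\infty$,
\[
q_{r,r-b}=(2b-1+o(1))\,\frac{\log r}{\binom{r-1}{b}}.
\]
\end{theorem}

So the counting bound is not asymptotically sharp for any $a\ge2$, and the coefficient $b-1$ in Theorem~\ref{thm:old} is not sharp for any $b\ge2$.

The authors of~\cite{LMWZZ} also asked about intermediate values of $i$, and in particular for the threshold at which the logarithmic factor appears. The next theorem is uniform in $i$, with absolute implicit constants.

\begin{theorem}\label{thm:all}
Let $r$ be large, let $2\le i\le r-2$, and put $b=r-i$ and $m=\min\{i-1,b\}$.
\begin{enumerate}
\item[\rm(i)] $\mu_{r,i}=O\big(\min\{i\log i,\ m\log(r/m)\}\big)$.
\item[\rm(ii)] $\mu_{r,i}=\Omega\Big(\min\Big\{m,\ \dfrac{r\log r}{m\log(r/m)}\Big\}\Big)$.
\item[\rm(iii)] If $b\le\sqrt{r/\log r}$, then $\mu_{r,i}=\Theta(b\log r)$.
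\end{enumerate}
\end{theorem}

Using (iii) when $b\le\log r$, and (ii) otherwise, we locate the threshold within a factor of order $\log\log r$.

\begin{corollary}\label{cor:threshold}
Let $2\le i=i(r)\le r-2$. Then $\Omega(\min\{i,\log r\})\le\mu_{r,i}\le O(i\log i)$. Hence $\mu_{r,i}$ is bounded if and only if $i$ is bounded. Moreover, $\mu_{r,i}=o(\log r)$ if $i=o(\log r/\log\log r)$, while $\mu_{r,i}=\Omega(\log r)$ if $i\ge\log r$.
\end{corollary}

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:left}, \ref{thm:right} and~\ref{thm:all} are proved in Sections~\ref{sec:left}, \ref{sec:right} and~\ref{sec:all}, respectively. Section~\ref{sec:end} describes the gaps that remain.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $[n]=\{1,\dots,n\}$, and throughout $a=i-1$ and $b=r-i$. A \emph{pair} $(S,T)$ consists of disjoint sets of sizes $i$ and $r-1$. Its \emph{$S$-sets} are the $C$ sets $S\cup A$ with $A\in\binom Tb$, and its \emph{$T$-sets} are the $i$ sets $T\cup\{s\}$ with $s\in S$. An $r$-graph is a \emph{blocker} if it contains an $S$-set or a $T$-set of every pair. Blockers are the complements of $B_i^{(r)}$-free $r$-graphs. Hence their least density on $n$ vertices is nondecreasing in $n$ and tends to $q_{r,i}$.

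Besides the Chernoff--Hoeffding bounds, we use three known results.

\begin{lemma}[Janson's inequality, see~\cite{AS}]\label{lem:janson}
Let $\mathcal A$ be a family of subsets of a finite set, and let $Z$ contain each element independently with probability $p$. Put $\lambda=\sum_{A\in\mathcal A}p^{|A|}$, and let $\Delta$ be the sum of $p^{|A\cup A'|}$ over distinct intersecting $A,A'\in\mathcal A$. Then $Z$ contains no member of $\mathcal A$ with probability at most $e^{-\lambda+\Delta}$.
\end{lemma}

\begin{lemma}[de Caen~\cite{dC}, see {\cite[Lemma~4.1]{LMWZZ}}]\label{lem:dc}
Fix $t\ge b\ge2$. If an $n$-vertex $b$-graph has density $\alpha$ with $\alpha\binom{t-1}{b-1}\le\frac12$, then, as $n\to\infty$, the proportion of $t$-sets containing no edge is at least
\[
\prod_{j=b}^t\left(1-\tbinom{j-1}{b-1}\alpha\right)-o(1)\ge\exp\left(-2\alpha\tbinom tb\right)-o(1).
\]
\end{lemma}

\begin{lemma}[F\"uredi~\cite{F}]\label{lem:furedi}
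Let $z\ge2$, and let $\mathcal F$ be a family of subsets of an $N$-set, none of which is contained in a union of at most $z$ others. Then $|\mathcal F|\le z+\binom Nt$, where $t=\lceil(N-z)/\binom{z+1}2\rceil$.
\end{lemma}

We also need a weighted form of the deletion method of R\"odl and Ruci\'nski; see~\cite{JR}.

\begin{lemma}\label{lem:delete}
Let $Q(Y)=\sum_{R\subseteq Y,\,|R|\le d}u_R$ with all $u_R\ge0$, and let $Z$ be a random set whose elements are chosen independently. For each integer $k\ge1$, with probability at least $1-(\E Q(Z))^k$ there is $Z_0\subseteq Z$ with $|Z\setminus Z_0|\le dk$ and $Q(Z_0)\le1$.
\end{lemma}

\begin{proof}
Let $X$ be the sum of $u_{R_1}\cdots u_{R_k}$ over sequences of pairwise disjoint subsets of $Z$ of size at most $d$. Then $\E X\le(\E Q(Z))^k$. If no suitable $Z_0$ exists, summing over $R_k,\dots,R_1$ in turn gives $X\ge1$. Apply Markov's inequality.
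\end{proof}

Following~\cite{LMWZZ}, call an $r$-graph \emph{shadow-complete} if, whenever $S\subseteq U$ with $|S|=a+1$ and $|U|=r+a$, some edge $e$ satisfies $S\subseteq e\subseteq U$. For $r\ge a+1$, let $\theta_a(r)$ be the supremum over $n$ of the least density of such an $r$-graph on $[n]$. Clearly $q_{r,a+1}\le\theta_a(r)$.

For a $(k-a)$-graph $\mathcal Q$ and a $k$-set $X$, put
\[
\Gamma_{\mathcal Q}(X)=\left\{A\in\tbinom Xa:X\setminus A\in\mathcal Q\right\}.
\]
A family of $a$-sets is \emph{robust} if every set of at most $a+1$ vertices is disjoint from some member. It is \emph{unsplittable} if every such set is disjoint from some member or contains some member. The next lemma is the recursive step of~\cite{P,LMWZZ}, stated for an arbitrary initial hypergraph.

\begin{lemma}\label{lem:complete}
Let $r=k+r'$ with $k,r'\ge a+1$. Suppose that for each $n$ there is a random $(k-a)$-graph $\mathcal Q$ on $[n]$ such that each $(k-a)$-set is an edge with probability at most $p$, and each $\Gamma_{\mathcal Q}(X)$ is unsplittable with probability at least $1-p_0$. Then
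\[
q_{r,a+1}\le p+p_0\,\theta_a(r').
\]
If ``unsplittable'' is replaced by ``robust'', the same bound holds for $\theta_a(r)$.
\end{lemma}

\begin{proof}
Call $X$ \emph{bad} if $\Gamma_{\mathcal Q}(X)$ lacks the property in question. Let $H$ be a smallest shadow-complete $r'$-graph on $[n]$, randomly permuted independently of $\mathcal Q$. Put an $r$-set in $G$ if its first $k-a$ vertices form an edge of $\mathcal Q$, or if its first $k$ vertices form a bad set and the rest form an edge of $H$. The expected density of $G$ is at most $p+p_0\theta_a(r')$.

Take a pair $(S,T)$, put $U=S\cup T$, and let $X$ consist of the first $k$ vertices of $U$. If $X$ is bad, choose $f\in H$ with $S\setminus X\subseteq f\subseteq U\setminus X$. Then $X\cup f$ is an $S$-set in $G$. Otherwise, note that $U\setminus A\in G$ for every $A\in\Gamma_{\mathcal Q}(X)$. This edge is an $S$-set if $A\cap S=\emptyset$, and a $T$-set if $A\subseteq S$. Both assertions follow.
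\end{proof}

Keeping track of $a$ in the argument of~\cite[Section~3]{LMWZZ} gives the following bound.

\begin{proposition}\label{prop:theta}
If $i=a+1\ge2$ and $r\ge2i^4$, then $\theta_a(r)\le2400\,(i\log i)\,a!/r^a$.
\end{proposition}

\begin{proof}
Put $\Phi(r)=\theta_a(r)r^a/a!$, $c=200i\log i$, $r'=\lfloor r/i\rfloor$ and $k=r-r'$. Then $k\ge i^4$, $r/r'\le i^2$, and
\[
\binom ka\ge\frac{r^a}{a!}\Big(1-\frac1i\Big)^a\Big(1-\frac ak\Big)^a\ge\frac{r^a}{6\,a!}.
\]
Choose the edges of $\mathcal Q$ independently with probability $p=\min\{1,c/\binom ka\}$. If $p=1$, every $\Gamma_{\mathcal Q}(X)$ is robust. Otherwise $|\Gamma_{\mathcal Q}(X)|\ge c/2\ge10i$ except with probability $e^{-c/8}=i^{-25i}$. A given $i$-set meets at most a proportion $ai/k\le k^{-1/2}$ of the $a$-subsets of $X$. Conditioning on $|\Gamma_{\mathcal Q}(X)|$, we find that robustness fails with probability at most $i^{-25i}+k^ik^{-5i}\le i^{-15i}$. By Lemma~\ref{lem:complete},
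\[
\Phi(r)\le6c+i^{-13i}\Phi(r').
\]
If $r'<2i^4$, then trivially $\Phi(r')\le i^{5i}$. Induction on $r$ now gives $\Phi(r)\le12c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:left}}\label{sec:left}

The lower bound is local, and rests on the two-colouring argument of Erd\H{o}s~\cite{E}.

\begin{lemma}\label{lem:local}
If $r>a(a+1)$, then $q_{r,a+1}\ge c_a/\binom{r+a}{a}$.
\end{lemma}

\begin{proof}
By averaging, it suffices to show that each $(r+a)$-set $U$ contains at least $c_a$ edges of any blocker $G$. Suppose that $\Gamma=\Gamma_G(U)$ has at most $c_a-1\le\min\{a+1,2^{a-1}\}$ members. Then some red--blue colouring of $U$ makes no member monochromatic. This is clear if $|\Gamma|\le1$. Otherwise a random colouring has at most one monochromatic member on average, while a constant colouring has more than one.

Choose a red vertex from each member of $\Gamma$, and add vertices lying in no member to obtain a set $S\subseteq U$ of size $a+1$. Then $S$ meets every member and contains none. So $G$ contains no $S$-set and no $T$-set of $(S,U\setminus S)$, a contradiction.
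\end{proof}

For the upper bound we first cover most $k$-sets with almost no waste.

\begin{lemma}\label{lem:cover}
Fix $R\ge1$ and $0<\eps<1$. For all large $k$ and all $n\ge k$, there is a random $(k-R)$-graph on $[n]$, with distribution invariant under permutations of $[n]$, such that each $(k-R)$-set is an edge with probability at most $(1+2\eps)R!/k^R$, and each $k$-set contains an edge with probability at least $1-\eps$.
\end{lemma}

The edges are chosen in rounds, as in R\"odl's nibble~\cite{R}. An edge has too many extensions for us to require directly that they are all still uncovered. We therefore label the vertices by vectors, so that the extensions fall into boundedly many classes. Linear labels were used for a different Tur\'an problem by Ellis, Ivan and Leader~\cite{EIL}.

\begin{proof}
Choose an integer $g>2/\eps^2$ and $\rho\in(0,1)$ with $(1-\rho)^R>1/(1+\eps/2)$. Then choose integers $\lambda$, $M$ and $L$ in this order, each large in terms of the preceding constants. Asymptotic notation refers to $k\to\infty$ with all of these fixed.

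\medskip\noindent\emph{Step 1: deletion patterns.}
A \emph{pattern} is an $R$-subset of $[M]$, identified with its indicator vector. For $\bu\in\Z^M$, let $|\bu|$ be the sum of its coordinates. Independently for each $t\in[g]$, sample $\lfloor\lambda\rho^{R-k}/\binom MR\rfloor$ independent vectors $\bz$, whose coordinates are independent and satisfy $\Prb[z_j\ge s]=\rho^s$ for $s=0,1,\dots$. Let $\Lambda_t$ be the set of integer vectors lying coordinatewise below at least one of them. Then
\begin{equation}\label{eq:Lambda}
\Prb[\bu\in\Lambda_t]\le\lambda\rho^{|\bu|-k+R}\Big/\binom MR.
\end{equation}
Define subsets of $[M]$ by $D_0(\bu)=\emptyset$ and
\[
D_t(\bu)=D_{t-1}(\bu)\cup\bigcup_{P:\ \bu-P\in\Lambda_t}\big(P\cup D_{t-1}(\bu-P)\big),
\]
where $P$ runs over patterns. By induction, $\bv\le\bu$ implies $D_t(\bu)\subseteq D_t(\bv)$. Also, if $|\bu|\ge k-sR$, then $\Prb[j\in D_t(\bu)]\le K_{t,s}/M$ for every $j$, where $K_{t,s}$ does not depend on $M$ or $k$. Indeed, $\Lambda_t$ is independent of $D_{t-1}$, so by~\eqref{eq:Lambda} we may take $K_{0,s}=0$ and $K_{t,s}=K_{t-1,s}+\lambda\rho^{-sR}(R+K_{t-1,s+1})$.

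Let $\bu\ge0$ and $|\bu|=k$. A pattern $P$ is \emph{$t$-usable at $\bu$} if
\[
\bu-P\in\Lambda_t,\qquad P\cap D_{t-1}(\bu-P)=\emptyset,\qquad L\nmid u_j\ \text{ for all }j\in P.
\]
We claim that, if $L$ divides no coordinate of $\bu$, then
\begin{equation}\label{eq:usable}
\Prb\big[\text{for every $t$, at least $\lambda/(1+\eps/2)$ patterns are $t$-usable at }\bu\big]\ge1-\eps/4.
\end{equation}
For one sampled vector $\bz$, the events $\min(\bz,\bu)=\bu-P$ are disjoint, and each has probability $\rho^{k-R}(1-\rho)^R$. So the number of vectors of round $t$ for which one of them occurs is binomial with mean $(1+o(1))\lambda(1-\rho)^R$. Two vectors give the same pattern with probability at most $\lambda^2/\binom MR$. The expected number of patterns that satisfy the first condition for usability but fail the second is at most $\lambda RK_{t-1,1}/M$. Chebyshev's inequality and the choice of $\lambda$ and $M$ give~\eqref{eq:usable}.

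\medskip\noindent\emph{Step 2: the construction.}
Condition on $\Lambda_1,\dots,\Lambda_g$. The estimates in Steps 2--4 are uniform in these sets.

Let $\Omega=[M]\times\mathbb F_2^{k+2L}$. For $X\subseteq\Omega$ with $|X|\le k$, let $X_j=\{x:(j,x)\in X\}$ be its $j$th \emph{block}, and put $\bn(X)=(|X_j|)_{j\in[M]}$. Set $d(u)=L\lfloor u/L\rfloor+2L$, so that $L<d(u)-u\le2L$. Call $X$ \emph{generic} if, for each $j$, the vectors of $X_j$ truncated to their first $d(|X_j|)$ coordinates are distinct and linearly independent. The \emph{state} $\sigma(X)$ is the list of the $M$ resulting spans. It determines $\bn(X)$.

For a generic $(k-R)$-set $e$ and a generic $k$-set $U$, write $e\prec_tU$ if $e\subseteq U$ and $\bn(U)-\bn(e)$ is a pattern that is $t$-usable at $\bn(U)$. A usable deletion does not change the values $d(|U_j|)$. So each pattern $P$ that is $t$-usable at $\bn(U)$ gives $\prod_{j\in P}|U_j|$ sets $e\prec_tU$. Conversely, let $\bn(e)=\bv$ and let $P$ be $t$-usable at $\bv+P$. The sets $U\succ_te$ with this pattern have exactly
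\[
s(\bv,P)=\prod_{j\in P}\big(2^{d(v_j)-v_j}-1\big)=O(1)
\]
different states, and the list of these states depends only on $\sigma(e)$.

For nonnegative vectors with $|\bu|=k$ and $|\bv|=k-R$, put $x_0(\bu)=1$ and define
\begin{align*}
h_t(\bu)&=\frac{1+\eps}{g\lambda}\sum_{P\ t\text{-usable at }\bu}\ \prod_{j\in P}\frac{Mu_j}{k},
& x_t(\bu)&=x_{t-1}(\bu)\exp\Big(-\frac{h_t(\bu)}{x_{t-1}(\bu)}\Big),\\
y_t(\bv)&=\prod_{P\ t\text{-usable at }\bv+P}x_{t-1}(\bv+P)^{s(\bv,P)},
& p_t(\bv)&=\frac{(1+\eps)(M/k)^R}{g\lambda\,y_t(\bv)}.
\end{align*}
Since $h_t=O(1)$, the numbers $x_t$ and $y_t$ are bounded away from zero, and $p_t=O(k^{-R})$.

For each $t$, declare each state of a generic $(k-R)$-set \emph{$t$-active} with probability $p_t(\bv)$, where $\bv$ is its vector of dimensions. All these choices are independent. We define families $\mathcal G_1,\dots,\mathcal G_g$ recursively. A generic $k$-set $U$ is \emph{$t$-free} if there are no $t'\le t$ and $e\in\mathcal G_{t'}$ with $e\prec_{t'}U$. A generic $(k-R)$-set $e$ belongs to $\mathcal G_t$ if $\bn(e)\in\Lambda_t$, its state is $t$-active, and every $U\succ_te$ is $(t-1)$-free.

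\medskip\noindent\emph{Step 3: what freeness depends on.}
We claim that, once the active states are chosen, the $t$-freeness of $U$ is determined by $\sigma(U)$ and the blocks $U_j$ with $j\in D_t(\bn(U))$.

This is trivial for $t=0$, so assume it for $t-1$. If $e\prec_tU$, then $D_{t-1}(\bn(U))\subseteq D_{t-1}(\bn(e))$, and usability gives $U_j=e_j$ for every $j$ in the latter set. Consequently,
\begin{equation}\label{eq:same}
\text{if $U,U'\succ_te$ have the same state, then both or neither are $(t-1)$-free.}
\end{equation}
It also follows that membership of $e$ in $\mathcal G_t$ is determined by $\sigma(e)$ and the blocks $e_j$ with $j\in D_{t-1}(\bn(e))$. Now $D_t(\bn(U))$ contains $D_{t-1}(\bn(U))$, and it contains $P\cup D_{t-1}(\bn(U)-P)$ for each $t$-usable $P$. So the data in the claim determine whether $U$ is $(t-1)$-free, and whether some $e\prec_tU$ lies in $\mathcal G_t$. This proves the claim.

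\medskip\noindent\emph{Step 4: asymptotic independence.}
We show that for every fixed $s$, uniformly over generic $k$-sets $U^1,\dots,U^s$ with distinct states,
\begin{equation}\label{eq:indep}
\Prb[U^1,\dots,U^s\text{ are $t$-free}]=\prod_{l=1}^sx_t(\bu^l)+o(1),\qquad\text{where }\bu^l=\bn(U^l).
\end{equation}
The case $t=0$ is trivial. Assume~\eqref{eq:indep} for $t-1$ and every $s$. Write $\sigma\le\tau$ for blockwise inclusion of states in the same ambient spaces. We use the following observation.

\begin{quote}
$(*)$ If $\tau\ne\sigma(U^l)$ is the state of a generic $k$-set, then only $O(k^{R-1})$ sets $e\prec_tU^l$ satisfy $\sigma(e)\le\tau$.
\end{quote}
To see this, fix a pattern $P$. Suppose that, for each $j\in P$, two such sets with pattern $P$ differ in block $j$. Their spans together generate the span of $U^l_j$, so $\sigma(U^l)\le\tau$. Comparing dimensions gives equality, a contradiction. Hence the deleted element is fixed in some block, which proves $(*)$.

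There are $O(k^R)$ \emph{candidates} $(l,e)$ with $e\prec_tU^l$. Call one \emph{active} if $\sigma(e)$ is $t$-active, and \emph{exceptional} if $\sigma(e)\le\sigma(U^{l'})$ for some $l'\ne l$. By $(*)$, only $O(k^{R-1})$ are exceptional. The others have distinct states, so they are active independently. Let
\[
\mathcal N(l,e)=\{\sigma(U):U\succ_te\}\setminus\{\sigma(U^l)\}.
\]
This set has size $O(1)$. For a nonexceptional candidate it contains no $\sigma(U^{l'})$, so by $(*)$ it meets only $O(k^{R-1})$ of the other sets $\mathcal N(l',e')$. Thus, with probability $1-O(1/k)$, the active candidates are nonexceptional and their sets $\mathcal N(l,e)$ are pairwise disjoint. Their expected number is $O(1)$, so up to an arbitrarily small error we may assume that their number is bounded.

Condition on such a choice of the $t$-active states. For each active candidate and each state in $\mathcal N(l,e)$, choose one representative $U\succ_te$. By~\eqref{eq:same}, the sets $U^l$ are all $t$-free exactly when they are all $(t-1)$-free and every active candidate has a representative that is not $(t-1)$-free. All the sets involved have distinct states. By induction and inclusion--exclusion, the conditional probability of this event is
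\[
\prod_lx_{t-1}(\bu^l)\prod_{(l,e)\text{ active}}\Big(1-\frac{y_t(\bn(e))}{x_{t-1}(\bu^l)}\Big)+o(1).
\]
Averaging over the $t$-active states replaces the second product, up to $o(1)$, by
\[
\prod_{(l,e)\text{ nonexceptional}}\Big(1-\frac{p_t(\bn(e))\,y_t(\bn(e))}{x_{t-1}(\bu^l)}\Big)
=\prod_l\exp\Big(-\frac{h_t(\bu^l)}{x_{t-1}(\bu^l)}\Big)+o(1).
\]
This proves~\eqref{eq:indep}.

\medskip\noindent\emph{Step 5: density and coverage.}
Give the vertices of $[n]$ independent uniform labels in $\Omega$. A $(k-R)$-set is an edge if its labels form a member of $\bigcup_t\mathcal G_t$. By~\eqref{eq:same} and~\eqref{eq:indep}, a generic $e$ with $\bn(e)=\bv\in\Lambda_t$ lies in $\mathcal G_t$ with probability $(1+o(1))p_t(\bv)y_t(\bv)$. Using~\eqref{eq:Lambda} and summing over $t$, we bound the probability of an edge by
\[
(1+\eps+o(1))\,\frac{(M/k)^R}{\binom MR}\le(1+2\eps)\frac{R!}{k^R}.
\]

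With probability at least $1-M2^{-L}-M/L-o(1)\ge1-\eps/4$, the labels of a given $k$-set form a generic $k$-set whose block sizes $u_j$ equal $(1+o(1))k/M$ and are not divisible by $L$. By~\eqref{eq:usable}, apart from a further event of probability $\eps/4$, we then have $h_t(\bu)\ge1/g$ for all $t$. In that case $x_g(\bu)\le\eps/3$. Indeed, otherwise
\[
x_t\le x_{t-1}-\frac1g+\frac{1}{2g^2x_{t-1}}\le x_{t-1}-\frac1g+\frac{3}{2g^2\eps}\qquad(t\in[g]),
\]
so $x_g\le3/(2g\eps)$, which is less than $\eps/3$ once $g$ is taken larger than $5/\eps^2$ at the outset. By~\eqref{eq:indep}, the $k$-set contains no edge with probability at most $\eps/4+\eps/4+\eps/3+o(1)<\eps$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:left}]
Lemma~\ref{lem:local} gives the lower bound. Fix small $\eta,\eps>0$, and put $r'=\lceil\eta r\rceil$ and $k=r-r'$. We build a random $(k-a)$-graph $\mathcal Q$ from Lemma~\ref{lem:cover}.

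If $a\ge3$, take the union of $a+2$ independent samples with $R=a$. For a $k$-set $X$, choose a uniformly random edge inside $X$ from each sample that has one. By invariance, the complements of these edges in $X$ are independent uniform $a$-sets. So with probability at least $1-(a+2)\eps-o(1)$, the family $\Gamma_{\mathcal Q}(X)$ has $a+2$ disjoint members, and is robust.

If $a=2$, take one sample with $R=3$, and let $\mathcal Q$ consist of the $(k-2)$-sets that contain one of its edges. The edge probability is at most $6(1+2\eps)/k^2$. With probability at least $1-\eps$, the graph $\Gamma_{\mathcal Q}(X)$ contains a triangle, which is unsplittable. If $a=1$, take one sample with $R=1$, since any nonempty family of singletons is unsplittable.

In each case Lemma~\ref{lem:complete} applies with $p=c_a(1+2\eps)a!/k^a$ and $p_0=(a+3)\eps$. Together with Proposition~\ref{prop:theta}, it gives
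\[
\limsup_{r\to\infty}\mu_{r,a+1}\le c_a(1+2\eps)(1-\eta)^{-a}+O_a(\eps\eta^{-a}).
\]
Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:right}}\label{sec:right}

In this section $b\ge2$ is fixed, and implicit constants may depend on all fixed parameters. The construction uses sums of labels, as in~\cite{FR,BBBZ}. The sets $T$ on which it fails are repaired cheaply with $T$-sets.

\begin{proposition}\label{prop:upper}
For every $\kappa>2b-1$, we have $\mu_{r,r-b}\le(\kappa+o(1))\log r$.
\end{proposition}

\begin{proof}
Put $\ell=\lfloor C/(\kappa\log r)\rfloor$ and $\ell'=\lfloor r/((2b+2)\log r)\rfloor$. Take independent uniformly random maps $f:[n]\to\Z_\ell$ and $g:[n]\to\Z_{\ell'}$, and extend them to sets by summation. A set $Y$ is \emph{deficient} if $\{f(A):A\in\binom Yb\}\ne\Z_\ell$. Let $G$ consist of the $r$-sets $e$ satisfying at least one of the following:
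\begin{enumerate}
\item[(1)] $f(e)=0$;
\item[(2)] $g(e)=0$, and $e$ contains a deficient $(r-1)$-set;
\item[(3)] $e$ contains an $(r-b)$-set on which $g$ omits some value.
\end{enumerate}
Consider a pair $(S,T)$. If $T$ is not deficient, an $S$-set satisfies (1). If $T$ is deficient and $g$ takes every value on $S$, a $T$-set satisfies (2). Otherwise every $S$-set satisfies (3). So $G$ is a blocker.

Let $|Y|=t=\Theta(r)$ and $x\in\Z_\ell$. A Poisson number of uniform residues, with mean $t-t^{2/3}$, forms a set containing each residue independently with probability $p=(1+o(1))t/\ell$. Except with probability $e^{-\Omega(r^{1/3})}$, it can be coupled to lie among the labels of $Y$. Apply Lemma~\ref{lem:janson} to the $(1+o(1))\ell^{b-1}/b!$ subsets of $\Z_\ell$ with size $b$ and sum $x$. Two of these cannot share exactly $b-1$ elements, so
\[
\Delta=O\Big(\sum_{j=1}^{b-2}\ell^{2b-j-2}p^{2b-j}\Big)=O(r^{2b-1}/\ell^2)=o(1).
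\]
A union bound over $x$ shows that $Y$ is deficient with probability at most $r^{b-\kappa(t/r)^b+o(1)}$.

Fix $M$ with $\kappa^*=\kappa(1-1/M)^b>2b-1$, and split a given $r$-set $e$ into $M$ almost equal parts. If $e$ contains a deficient $(r-1)$-set, then the complement in $e$ of some part is deficient. So (2) has probability at most $r^{b-1-\kappa^*+o(1)}=o(r^{-b})$. Event (3) has probability at most $r^b\ell'e^{-(r-b)/\ell'}=o(r^{-b})$. The expected density of $G$ is therefore $(1+o(1))/\ell$.
\end{proof}

We turn to the lower bound. The argument of~\cite{LMWZZ} counts the sets $T$ that are independent in the link of one set $S$. We gain a factor $r^{b-o(1)}$ by showing that different links have largely different independent sets. Bohman, Frieze, Mubayi and Pikhurko~\cite{BFMP} used many neighbourhoods at once in a similar spirit. Our links are $b$-uniform, so even edge-disjoint links can be strongly correlated. We control this correlation by choosing a suitable distribution on independent sets. Poisson samples and sets of large codegree also appear in Woo's recent work on de Caen's bound~\cite{W}.

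Fix $0<\kappa_0<\kappa<\kappa'<2b-1$. Suppose, for a contradiction, that $\mu_{r,r-b}\le\kappa_0\log r$ for arbitrarily large $r$. For such $r$, take a blocker $G$ on $V=[n]$, where $n\ge e^r$, with density $q\le\kappa_0(\log r)/C$. Put $p=(r+r^{2/3})/n$. For a family $H$ of nonempty subsets of $V$, define
\[
F_H(\xi)=\sum_{A\in H}\prod_{v\in A}\xi_v,\qquad
\lambda_H(P)=\sum_{A\in H,\ A\supseteq P}p^{|A\setminus P|},\qquad
\lambda(H)=\lambda_H(\emptyset).
\]
We write $\partial_x$ for $\partial/\partial\xi_x$. Let $S=(S_1,S_2)$ be a uniformly random sequence in $V^{r-b}$, split into two almost equal halves. We first clean up the links.

\begin{lemma}\label{lem:links}
There is $\mathcal F\subseteq V^{r-b}$ with $\Prb[S\in\mathcal F]=\Omega(1)$, and for each $S\in\mathcal F$ a disjoint union $H_S=L_S\cup J_S$, with the following properties. The family $L_S$ is $b$-uniform, the members of $J_S$ are nonempty and have size at most $b$, and:
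\begin{enumerate}
\item[\rm(a)] if an $(r-1)$-set $T$ contains no member of $H_S$, then $T\cup\{s\}\in G$ for some entry $s$ of $S$;
\item[\rm(b)] $\lambda(H_S)\le\kappa\log r$, $\lambda(J_S)=O(\sqrt{\log r})$, and $\lambda_{L_S}(P)\le\sqrt{\log r}$ for all $P\ne\emptyset$;
\item[\rm(c)] $\Prb[S\in\mathcal F,\ A\in L_S\mid S_l]\le r^{-b}\log^5r$ for every $b$-set $A$ and $l\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat G\subseteq V^r$ consist of the sequences that list an edge of $G$ or repeat a vertex. Its density $\widehat q$ is at most $q+r^2/n$. Let $K_S$ be the family of $b$-sets $A$ with $(S,A)\in\widehat G$. Then $\E\lambda(K_S)\le\widehat q\,(pn)^b/b!\le(\kappa_0+o(1))\log r$. Since $G$ is a blocker, (a) holds with $K_S$ in place of $H_S$.

Call $A$ \emph{popular} for $S_l$ if $\Prb[A\in K_S\mid S_l]>r^{-b}\log^5r$. The proportion of $b$-tuples listing a popular set has expectation $O(\log^{-4}r)$. So it is at most $\log^{-3}r$ with probability $1-o(1)$. Fix such an $S_l$, extend it by a uniform sequence $Y$ to length $r$, and mark $\lfloor r/(3b)\rfloor$ disjoint $b$-tuples in $Y$. By Hoeffding's inequality, the proportion $\phi$ of popular marked tuples exceeds $\log^{-2}r$ with probability $e^{-\Omega(r/\log^4r)}$. By symmetry,
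\begin{align*}
\Prb_Y[(S_l,Y)\in\widehat G\text{ and the first marked tuple is popular}]
&=\E_Y\big[\one_{\widehat G}(S_l,Y)\,\phi\big]\\
&\le\frac{\Prb_Y[(S_l,Y)\in\widehat G]}{\log^2r}+e^{-\Omega(r/\log^4r)}.
\end{align*}
Multiply by $(pn)^b/b!$, average over these $S_l$, and apply Markov's inequality. With probability $1-o(1)$, the members of $K_S$ that are popular for either half contribute at most $1$ to $\lambda(K_S)$. Let $\mathcal F$ consist of the $S$ for which this holds and $\lambda(K_S)\le\frac12(\kappa_0+\kappa)\log r$. Markov's inequality gives $\Prb[S\in\mathcal F]=\Omega(1)$.

Let $J_S$ consist of those popular members and of all nonempty $P$ with $\lambda_{K_S}(P)>\sqrt{\log r}$. Since $\sum_Pp^{|P|}\lambda_{K_S}(P)=2^b\lambda(K_S)$, we have $\lambda(J_S)=O(\sqrt{\log r})$. Let $L_S$ consist of the members of $K_S$ that contain no member of $J_S$. Properties (a)--(c) follow.
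\end{proof}

We shall draw $T$ from a Poisson process $\eta$ on $[0,1]\times V$ with rate $p$ at each vertex. The first coordinate is called time. For a function $\varphi(t,x)$, write $\int\varphi=p\sum_x\int_0^1\varphi(t,x)\,dt$, and write $\sum_\eta\varphi$ and $\prod_\eta\varphi$ for its sum and product over the points of $\eta$.

Suppose that $h(t,x)\in[0,1]$ is determined by the points strictly before time $t$. Scan a Poisson process in order of time, and keep each point with probability $h$, computed from the points kept so far. By the standard likelihood formula~\cite[Chapter~VI]{B}, the law of the kept points has density
\[
\mathcal L(h)=\Big(\prod_\eta h\Big)\exp\int(1-h)
\]
with respect to the law of $\eta$. In particular,
\begin{equation}\label{eq:thin}
\E\mathcal L(h)=1\qquad\text{and}\qquad\E[\mathcal L(h)X]\le\E X
\end{equation}
for every nonnegative function $X$ that does not decrease when points are added.

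A \emph{copy} of $A\subseteq V$ consists of one point of $\eta$ at each vertex of $A$. Given a family $H$ and weights $\omega(A,x)\ge0$ for $x\in A\in H$, give a copy of $A$ the weight $\omega(A,x)$ if its latest point is at $x$. Let $W$ be the total weight of all copies. Let $\Delta(t,x)$ be the expected total weight of the copies through an extra point $(t,x)$, given the points before time $t$. Then
\begin{equation}\label{eq:mart}
W=\E W+\sum_\eta\Delta-\int\Delta,\qquad
\E W=\sum_{A\in H}\frac{p^{|A|}}{|A|}\sum_{x\in A}\omega(A,x).
\end{equation}
To check this, let $\eta_t(v)$ count the points at $v$ before time $t$. The conditional expectation of $W$ at time $t$ is the weight already completed plus
\[
\sum_{x\in A\in H}\omega(A,x)\int_t^1p\prod_{v\in A\setminus\{x\}}\big(\eta_t(v)+p(u-t)\big)\,du.
\]
It jumps by $\Delta(t,x)$ at a point $(t,x)$, and has derivative $-p\sum_x\Delta(t,x)$ between points.

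For $S\in\mathcal F$, put
\[
N(t,x)=\partial_xF_{H_S}(\eta_t),\qquad\delta(t,x)=\partial_xF_{H_S}\big(\eta_t+p(1-t)\big).
\]
Thus $N$ counts the copies that $(t,x)$ would complete, and $\delta\ge N$ is the function $\Delta$ for unit weights. Define
\[
f=\one[N=0]\,e^{-\delta/2},\qquad\nu_S=\mathcal L(f).
\]
If $\nu_S>0$, then $\eta$ has no copy of a member of $H_S$. In that case~\eqref{eq:mart} gives
\begin{equation}\label{eq:nu}
\log\nu_S=\frac{\lambda(H_S)}2+\int\Big(1-f-\frac\delta2\Big)\le\frac{\lambda(H_S)}2+\frac12\int N.
\end{equation}

Let $Z$ be the set of vertices carrying a point, and put $\zeta_v=\one_Z(v)+p$. The $\zeta_v$ are independent, and $\E\zeta_v$ and $\E\zeta_v^2$ are both $O(p)$. Call $\eta$ \emph{tame} for $S$ if:
\begin{enumerate}
\item[(T1)] $\int N\le\kappa'\log r$;
\item[(T2)] $F_{J_S}(\zeta)\le\log^{4/5}r$, and $\partial_zF_{L_S}(\zeta)\le\log^{4/5}r$ for every $z\in Z$;
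\item[(T3)] $\eta$ has at least $r-1$ points, and no two points share a vertex.
\end{enumerate}
Put $w_S=\nu_S$ if $S\in\mathcal F$ and $\eta$ is tame for $S$, and $w_S=0$ otherwise.

\begin{lemma}\label{lem:first}
We have $w_S\le r^{\kappa'}$ and $\E_{S,\eta}\,w_S=\Omega(1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nu}, condition (T1) implies $\nu_S\le r^{\kappa'}$. Fix $S\in\mathcal F$. Then $\E\int N=\lambda(H_S)\le\kappa\log r$ and $\E F_{J_S}(\zeta)=O(\sqrt{\log r})$. Also,
\[
\E\sum_{z\in Z}\big(\partial_zF_{L_S}(\zeta)\big)^2
=O\Big(\sum_{A\in L_S}p^b\sum_{\emptyset\ne P\subseteq A}\lambda_{L_S}(P)\Big)=O(\log^{3/2}r).
\]
By~\eqref{eq:thin} and Markov's inequality, (T1) and (T2) hold with probability at least $1-\kappa/\kappa'-o(1)$ under the density $\nu_S$. Under the same density, (T1) holds and (T3) fails with probability at most $r^{\kappa'}\big(e^{-\Omega(r^{1/3})}+O(r^2/n)\big)=o(1)$.
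\end{proof}

Fix a small $\gamma>0$, to be specified at the end. A nonempty set $P$ is \emph{heavy} for $S'\in\mathcal F$ if $\lambda_{L_{S'}}(P)\ge r^{-\gamma}$. For a $b$-set $A$, let $\cov_{S'}(A)$ be the union of its subsets that are heavy for $S'$. For $S,S'\in\mathcal F$, let $j(S,S')$ be the largest $j\in[b]$ with
\[
\lambda\big(\{A\in L_S:|\cov_{S'}(A)|\ge j\}\big)\ge1,
\]
and let $j(S,S')=0$ if there is none. The following lemma is the main estimate.

\begin{lemma}\label{lem:second}
Uniformly over $S,S'\in\mathcal F$, with $j=\max\{j(S,S'),j(S',S)\}$,
\[
\E_\eta[w_Sw_{S'}]\le r^{\kappa\left(\frac13+\frac{2j}{3b}\right)+o(1)}.
\]
\end{lemma}

\begin{proof}
We drop the subscript $S$ and use primes for objects belonging to $S'$. Call $x$ \emph{private} in $A\in L$ if $x\in A\setminus\cov_{S'}(A)$. For $x\in A\in H$, set $\omega(A,x)=1/6$ if $A\in L$ and $x$ is private in $A$, and $\omega(A,x)=1/2$ otherwise. Define weights on $H'$ symmetrically. Let $W$ and $\Delta$ be the sums of the corresponding quantities for $H$ and $H'$. By~\eqref{eq:mart}, Lemma~\ref{lem:links}(b) and the definition of $j$,
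\begin{equation}\label{eq:EW}
\E W\le\kappa\Big(\frac13+\frac{2j}{3b}\Big)\log r+O(\sqrt{\log r}).
\end{equation}
Put $y=(\delta+\delta')/2$. Then $y/3\le\Delta\le y$, so $h=ff'e^\Delta$ takes values in $[0,1]$. Whenever $\nu_S\nu_{S'}>0$ we have $W=0$. Hence~\eqref{eq:mart} yields the identity
\begin{equation}\label{eq:product}
\nu_S\nu_{S'}=e^{\E W}\,\mathcal L(h)\,\exp\int D,\qquad\text{where }D=h+1-f-f'-\Delta.
\end{equation}

Let $N_0(t,x)$ be the part of $N(t,x)$ coming from sets $A\in L$ in which $x$ is private, and define $N_0'$ likewise. We claim that
\begin{equation}\label{eq:D}
D\le\min(1,N_0)\min(1,\delta')+\min(1,N_0')\min(1,\delta).
\end{equation}
Suppose first that $N=N'=0$. Then $f+f'\ge2e^{-y/2}$, and $e^{\Delta-y}-\Delta$ decreases in $\Delta$ for $\Delta\le y$. Therefore
\[
D\le\psi(y):=e^{-2y/3}-y/3+1-2e^{-y/2}.
\]
Here $\psi(0)=0$, and the weighted AM--GM inequality gives
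\[
\psi'(y)=e^{-y/2}-\tfrac23e^{-2y/3}-\tfrac13\le e^{-y/2}-e^{-4y/9}\le0.
\]
So $D\le0$. Next, if $N\ge1$, then $D=1-f'-\Delta\le\min(1,\delta')$. This proves~\eqref{eq:D} when $N_0\ge1$, and by symmetry when $N_0'\ge1$. In the remaining case we may assume that $N\ge1$ and $N_0=N_0'=0$. If $N'\ge1$, then $\Delta\ge1$ and $D\le0$. If $N'=0$, then $D\le\frac12-e^{-\delta'/2}-\delta'/6<0$, because the minimum of $e^{-u/2}+u/6$ is $(1+\log3)/3$. This proves~\eqref{eq:D}.

We now bound the integral of the first term in~\eqref{eq:D}. For $Y\subseteq V$, put
\[
\alpha_x(Y)=\sum_{\substack{A\in L\\ x\text{ private in }A}}\ \prod_{v\in A\setminus\{x\}}(\one_Y(v)+p),\qquad
\beta_x(Y)=\partial_xF_{L'}(\one_Y+p),
\]
and let $Q(Y)=p\sum_x\alpha_x(Y)\beta_x(Y)$. This function has the form required in Lemma~\ref{lem:delete}, with $d=2b$. Grouping the terms by the intersection $P$ of the sets from $L$ and $L'$, we get
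\[
\E Q(Z)=O\Big(\sum_{A\in L}\ \sum_{x\text{ private in }A}p^b\sum_{P:\ x\in P\subseteq A}\lambda_{L'}(P)\Big)=O(r^{-\gamma}\log r).
\]
Apply Lemma~\ref{lem:delete} with $k=\lceil5b/\gamma\rceil$. Outside an event of probability at most $r^{-4b}$, there is $Z_0\subseteq Z$ with $|Z\setminus Z_0|=O(1)$ and $Q(Z_0)\le1$.

Suppose also that $\eta$ is tame for $S$ and $S'$. By (T3), we have $N_0\le\alpha_x(Z)$ and $\delta'\le\beta_x(Z)+\partial_xF_{J'}(\zeta)$. The function $\min(1,u)\min(1,v)$ is increasing and $1$-Lipschitz in each variable for $u,v\ge0$. Thus
\begin{align*}
\int\min(1,N_0)\min(1,\delta')
&\le Q(Z_0)+p\sum_x\big(\alpha_x(Z)-\alpha_x(Z_0)+\beta_x(Z)-\beta_x(Z_0)+\partial_xF_{J'}(\zeta)\big)\\
&\le1+b\sum_{z\in Z\setminus Z_0}\big(\partial_zF_L(\zeta)+\partial_zF_{L'}(\zeta)\big)+bF_{J'}(\zeta).
\end{align*}
In the last step we used $\zeta_x\ge p$, which gives $p\sum_x\partial_xF(\zeta)\le bF(\zeta)$ for any polynomial $F$ of degree at most $b$ with nonnegative coefficients. By (T2), the bound is $O(\log^{4/5}r)$.

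The second term in~\eqref{eq:D} is symmetric. The two exceptional events contribute at most $2r^{2\kappa'-4b}=o(1)$ to $\E[w_Sw_{S'}]$. Elsewhere $w_Sw_{S'}\le r^{o(1)}e^{\E W}\mathcal L(h)$ by~\eqref{eq:product}. Now use~\eqref{eq:thin} and~\eqref{eq:EW}.
\end{proof}

Large overlaps are rare, even for sequences that share a half.

\begin{lemma}\label{lem:overlap}
Let $l\in\{1,2\}$, and obtain $S'$ from $S$ by keeping $S_l$ and resampling the other half. For $j\in[b]$,
\[
\Prb[S,S'\in\mathcal F,\ j(S,S')\ge j]\le r^{-j+b\gamma+o(1)}.
\]
\end{lemma}

\begin{proof}
Condition on $S'\in\mathcal F$. For every set $I$, including the empty set, Lemma~\ref{lem:links}(b) gives
\[
\sum_{P\supseteq I\text{ heavy}}p^{|P\setminus I|}\le r^\gamma\sum_{P\supseteq I}p^{|P\setminus I|}\lambda_{L_{S'}}(P)\le2^br^\gamma\lambda_{L_{S'}}(I)\le r^{\gamma+o(1)}.
\]
Hence $\sum_{P\text{ heavy}}p^{|P\setminus Y|}\le r^{\gamma+o(1)}$ whenever $|Y|\le b$. Add heavy sets one at a time, using at most $b$ of them. This shows that the sum of $p^{|Y|}$, over all unions $Y$ of heavy sets with $|Y|\le b$, is at most $r^{b\gamma+o(1)}$. It follows that
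\[
\lambda\left(\left\{A\in\tbinom Vb:|\cov_{S'}(A)|\ge j\right\}\right)\le(pn)^{b-j}r^{b\gamma+o(1)}.
\]
Lemma~\ref{lem:links}(c) and Markov's inequality finish the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:right}]
Proposition~\ref{prop:upper} gives the upper bound, so it remains to reach a contradiction. Since $\kappa<2b-1$ and $b\ge2$, we have $\max\{\kappa/3,\kappa-b\}<b-1$. Choose $\gamma$ so that
\[
\max\{\kappa/3,\kappa-b\}+(b+2)\gamma<b-1.
\]
Let $S,S'$ be as in Lemma~\ref{lem:overlap}. Their joint law is symmetric, so Lemmas~\ref{lem:second} and~\ref{lem:overlap} give
\[
\E[w_Sw_{S'}]\le\sum_{j=0}^br^{\kappa\left(\frac13+\frac{2j}{3b}\right)-j+b\gamma+o(1)}\le r^{b-1-\gamma}.
\]
Here we used that the exponent is linear in $j$, so it is largest at $j=0$ or $j=b$.

Let $\mathcal B_l$ be the event that $\eta$ has at least $r-1$ points, and that the vertices of its first $r-1$ points form an edge of $G$ with some entry of $S_l$. This event depends only on $(S_l,\eta)$, and $\Prb[\mathcal B_l]\le rq$. By the Cauchy--Schwarz inequality,
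\[
\E[w_S\one_{\mathcal B_l}]^2\le\Prb[\mathcal B_l]\,\E\big[\E[w_S\mid S_l,\eta]^2\big]
=\Prb[\mathcal B_l]\,\E[w_Sw_{S'}]\le q\,r^{b-\gamma}=o(1).
\]
By Lemma~\ref{lem:links}(a) and (T3), the event $w_S>0$ implies $\mathcal B_1\cup\mathcal B_2$. So $\E w_S=o(1)$, contradicting Lemma~\ref{lem:first}.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Implicit constants are now absolute. Note that $C=\binom{r-1}m\ge r-1$. We need one construction and two lower bounds.

\begin{lemma}\label{lem:logC}
We have $\mu_{r,i}\le8\log C+2$.
\end{lemma}

\begin{proof}
Put $\ell=C^5$, and take a uniformly random map $f:[n]\to\Z_\ell$, extended to sets by summation. Independently, let $\mathcal A$ contain each residue with probability $8(\log C)/C$, all choices being independent. Call an $(r-1)$-set $T$ \emph{bad} if some translate of $\{f(A):A\in\binom Tb\}$ misses $\mathcal A$. These $C$ sums are distinct except with probability $C^2/\ell$. So $T$ is bad with probability at most $C^2/\ell+\ell C^{-8}=2C^{-3}$.

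The $r$-sets $e$ that satisfy $f(e)\in\mathcal A$ or contain a bad set form a blocker. Its expected density is at most $8(\log C)/C+2rC^{-3}\le(8\log C+2)/C$.
\end{proof}

The first lower bound is the clique-counting argument of~\cite{LMWZZ}, made uniform in $b$.

\begin{lemma}\label{lem:smallb}
If $2\le b\le\sqrt r$, then $\mu_{r,r-b}=\Omega(\min\{b\log r,\ r/b\})$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_{r,r-b}$ and $q=\mu/C$. We may assume that $\mu\le(r-1)/(4b)$, which is equivalent to $2q\binom{r-2}{b-1}\le\frac12$. In a blocker of density at most $q$, at least half of the $i$-sets $S$ have a link of density at most $2q$. By Lemma~\ref{lem:dc}, at least a proportion $\frac12e^{-4\mu}-o(1)$ of all pairs have no $S$-set in the blocker, as $n\to\infty$. At most a proportion $iq$ have a $T$-set in it. Hence $e^{5\mu}\ge\mu e^{4\mu}\ge C/(2r)$. Finally, $\log(C/(2r))=\Omega(b\log r)$ in this range.
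\end{proof}

The second lower bound finds a cover-free family inside a blocker. It is modelled on the logarithmic lower bound for sets meeting all subcubes of a given dimension; see~\cite{AKS,EIL}.

\begin{lemma}\label{lem:middle}
If $m\ge\sqrt r/2$, then $\mu_{r,i}=\Omega\Big(\dfrac{r\log r}{m\log(r/m)}\Big)$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_{r,i}$ and $z=2+\lfloor r/(8m)\rfloor$. Then $z=\Theta(r/m)$, $z\le\sqrt r/4+2$ and $z+11\le m$. Also $\mu=O(r)$ by Lemma~\ref{lem:logC}. Let $G$ be a large blocker of density at most $\mu/C$.

Choose disjoint random sets $S_0,T_0$ with $|T_0|=r+z$. Take $|S_0|=i-1$ if $m=b$, and $|S_0|=i-z$ otherwise. To each $u\in T_0$ and each $z$-set $Z\subseteq T_0\setminus\{u\}$, assign the pair $(S,T)$ with
\[
T=T_0\setminus(Z\cup\{u\}),\qquad
S=\begin{cases}S_0\cup\{u\}&\text{if }m=b,\\ S_0\cup Z&\text{otherwise.}\end{cases}
\]
These pairs have at most $r(z+1)\binom{r+z}{z+1}=O\big(r^2\binom{r-1}{z+1}\big)$ $T$-sets in total. Since $C\ge\binom{r-1}{z+11}\ge r^5\binom{r-1}{z+1}$, with probability $1-o(1)$ none of these lies in $G$.

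Let $\mathcal R=\{e\in G:S_0\subseteq e\subseteq S_0\cup T_0\}$. In both cases,
\[
\E|\mathcal R|\le\frac\mu C\binom{r+z}{m+1}=\frac{\mu r}{m+1}\prod_{s=1}^z\frac{r+s}{r+s-m-1}=O(\mu r/m).
\]
Fix $S_0,T_0$ such that $N=|\mathcal R|=O(\mu r/m)$ and none of the above $T$-sets lies in $G$. Each assigned pair then has an $S$-set in $\mathcal R$.

For $u\in T_0$, let $\mathcal R_u$ consist of the members of $\mathcal R$ that contain $u$ if $m=b$, and of those that omit $u$ otherwise. An $S$-set in $\mathcal R$ of the pair assigned to $(u,Z)$ lies in $\mathcal R_u$ and in no $\mathcal R_v$ with $v\in Z$. So the $r+z$ sets $\mathcal R_u$ are distinct and satisfy the hypothesis of Lemma~\ref{lem:furedi}. This gives $r\le\binom Nt$, where $t=\lceil(N-z)/\binom{z+1}2\rceil$.

If $t\le1$, then $r\le N\le z+\binom{z+1}2$, which is false. So $t\ge2$, and hence $t=\Theta(N/z^2)$. Therefore
\[
\log r\le t\log(eN/t)=O\big(N(\log z)/z^2\big).
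\]
Substituting $N=O(\mu r/m)$ and $z=\Theta(r/m)$ proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:all}]
Lemma~\ref{lem:logC} gives $\mu_{r,i}=O(m\log(r/m))$. This is $O(i\log i)$ when $r<2i^4$. When $r\ge2i^4$, Proposition~\ref{prop:theta} gives $\mu_{r,i}\le C\theta_a(r)=O(i\log i)$. This proves (i).

Part (ii) is Lemma~\ref{lem:middle} if $m\ge\sqrt r/2$. If $m=b<\sqrt r/2$, it follows from Lemma~\ref{lem:smallb}. If $m=a<\sqrt r/2$, it follows from Lemma~\ref{lem:local}, since $c_a\ge a$ and $\binom{r+a}a=O(C)$. Part (iii) follows from (i) and Lemma~\ref{lem:smallb}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have found $q_{r,i}$ asymptotically in every case covered by Theorem~\ref{thm:old}, and its order of magnitude whenever $2\le r-i\le\sqrt{r/\log r}$. The logarithmic factor is present throughout the range $\log r\le i\le r-2$. The endpoint $i=r-1$ is not treated here.

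Our bounds do not give the order of $\mu_{r,i}$ for every $i$. For $i\le\sqrt r$ they place it between $\Omega(i)$ and $O(i\log i)$. Theorem~\ref{thm:left} suggests that the lower bound is correct, but Lemma~\ref{lem:cover} requires $r$ to be extremely large in terms of $i$. An upper bound $O(i)$ valid for $i\le\log r$ would remove the factor $\log\log r$ from Corollary~\ref{cor:threshold}.

When $i$ and $r-i$ are both linear in $r$, we have only $\Omega(\log r)\le\mu_{r,i}\le O(r)$. This determines the exponentially small quantity $q_{r,i}$ within a factor $O(r/\log r)$, and we leave its exact order open.

\begin{thebibliography}{99}\small

\bibitem{AKS} N.~Alon, A.~Krech and T.~Szab\'o, Tur\'an's theorem in the hypercube, \emph{SIAM J. Discrete Math.} 21 (2007), 66--72.

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BBBZ} J.~Balogh, T.~Bohman, B.~Bollob\'as and Y.~Zhao, Tur\'an densities of some hypergraphs related to $K_{k+1}^k$, \emph{SIAM J. Discrete Math.} 26 (2012), 1609--1617.

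\bibitem{BFMP} T.~Bohman, A.~Frieze, D.~Mubayi and O.~Pikhurko, Hypergraphs with independent neighborhoods, \emph{Combinatorica} 30 (2010), 277--293.

\bibitem{B} P.~Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{dC} D.~de Caen, Extension of a theorem of Moon and Moser on complete subgraphs, \emph{Ars Combin.} 16 (1983), 5--10.

\bibitem{EIL} D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities for daisies and hypercubes, \emph{Bull. Lond. Math. Soc.} 56 (2024), 3838--3853.

\bibitem{E} P.~Erd\H{o}s, On a combinatorial problem, \emph{Nordisk Mat. Tidskr.} 11 (1963), 5--10.

\bibitem{FR} P.~Frankl and V.~R\"odl, Lower bounds for Tur\'an's problem, \emph{Graphs Combin.} 1 (1985), 213--216.

\bibitem{F} Z.~F\"uredi, On $r$-cover-free families, \emph{J. Combin. Theory Ser. A} 73 (1996), 172--173.

\bibitem{GKPW} J.~Gao, P.~Kuang, O.~Pikhurko and Y.~Wang, An improved bound on the minimum size of Tur\'an $(r+1,r)$-systems, arXiv:2608.23967, 2026.

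\bibitem{JR} S.~Janson and A.~Ruci\'nski, The deletion method for upper tail estimates, \emph{Combinatorica} 24 (2004), 615--640.

\bibitem{LMWZZ} H.~Li, J.~Ma, T.~Wang, Y.~Zhang and T.~Zhu, On a hypergraph Tur\'an problem of Balogh--Bohman--Bollob\'as--Zhao, arXiv:2606.12133, 2026.

\bibitem{MPS} D.~Mubayi, O.~Pikhurko and B.~Sudakov, Hypergraph Tur\'an problem: some open questions, AIM problem list, 2011.

\bibitem{P} O.~Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, \emph{Adv. Math.} 464 (2025), 110148.

\bibitem{R} V.~R\"odl, On a packing and covering problem, \emph{European J. Combin.} 6 (1985), 69--78.

\bibitem{W} J.~O.~Woo, Improving de Caen's bound for Tur\'an systems via Poisson insertion, arXiv:2612.38780, 2026.

\end{thebibliography}
\end{document}
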